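\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\title{Large cyclotomic coefficients\\ from arbitrary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification (2020)}. 11B83, 11C08}}

\begin{abstract}
\noindent Let $\Phi_n(x)$ be the $n$th cyclotomic polynomial and put $\Psi_n(x)=(x^n-1)/\Phi_n(x)$. We prove that there are absolute constants $c>0$ and $k_0$ such that, for every $n$ with $k\ge k_0$ distinct odd prime factors, some irreducible factor $\Phi_d(x)$ of $x^n-1$ has a coefficient of absolute value at least $\exp(e^{ck})$. The same holds for some $\Psi_d(x)$ with $d\mid n$. Apart from the value of $c$ this is best possible. In particular, Schur's theorem on the unboundedness of cyclotomic coefficients holds over every infinite set of primes, and a conjecture of Kaplan implies that flat cyclotomic polynomials have bounded order.
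\end{abstract}

\section{Introduction}
Write the $n$th cyclotomic polynomial and its reciprocal (or inverse) companion, studied by Moree \cite{Moree}, as
$$\Phi_n(x)=\sum_k a_n(k)x^k,\qquad \Psi_n(x)=\frac{x^n-1}{\Phi_n(x)}=\sum_k c_n(k)x^k.$$
Their {\it order} is the number of distinct odd primes dividing $n$. The {\it height} $h(f)$ of a polynomial $f$ is the largest absolute value of a coefficient, and $f$ is {\it flat} if $h(f)=1$.

In order at most two every factor in $x^n-1=\prod_{d|n}\Phi_d(x)$ is flat. Schur showed that suitably chosen primes produce arbitrarily large coefficients. Other choices keep the coefficients small: there are infinitely many flat $\Phi_n(x)$ with $n$ squarefree in order three \cite{K3} and in order four \cite{K4}. No flat example of order five is known, and it is an old problem whether there are any of arbitrarily high order, see \cite{B26,K4}. Behind it lies a basic question. Do many prime factors by themselves force large coefficients, or can the primes be chosen so that the cancellation goes on for ever?

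In this paper we answer this question for the factorization of $x^n-1$. We show (Theorem \ref{main}) that for {\it every} $n$ with $k\ge k_0$ distinct odd prime factors
\begin{equation}\label{goal}
\max_{d|n}h(\Phi_d)\ge \exp(e^{ck})\qquad\text{and}\qquad \max_{d|n}h(\Psi_d)\ge \exp(e^{ck}).
\end{equation}
Nothing is assumed about the sizes of the primes or their residues modulo one another. It does not seem to have been known that the left hand sides must exceed $1$. We do not prove that one can take $d=n$, so the old problem is not settled. It is, however, reduced to a conjecture of Kaplan (Corollary \ref{kap}).

The hard case is that of widely separated primes. In Section 3 we show that a flat $\Phi_{pqr}(x)$ tends to force $q$ or $r$ to be congruent to a small fraction modulo $p$. In Section 4 we show that many such congruences force large coefficients in order five or six. Once a single non-flat polynomial has been found, each further large prime roughly squares the height.

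\section{Some basics}
All implied constants are absolute. For $n>1$ and a prime $s\nmid n$ we have
\begin{equation}\label{prod}
\Phi_n(x)=\prod_{d|n}(1-x^d)^{\mu(n/d)},\qquad \frac1{\Phi_n(x)}=-\frac{\Psi_n(x)}{1-x^n},
\end{equation}
\begin{equation}\label{step}
\Phi_{ns}(x)=\frac{\Phi_n(x^s)}{\Phi_n(x)},\qquad \Psi_{ns}(x)=\Psi_n(x^s)\Phi_n(x).
\end{equation}
Let $\tilde c_n$ be the function of period $n$ that agrees with $c_n$ on $[0,n)$. For an interval $I$ of integers put
$$B_I(e)=\sum_{i\in I}a_n(i)\,\tilde c_n(e-is).$$
Part 1 of the next lemma is the block structure behind Kaplan's periodicity theorem \cite{K4}, and part 4 is due to Moree \cite{Moree}.

\begin{Lem}\label{block}
Let $n>1$ and let $s>n$ be a prime. Then:\\
{\rm 1)} $a_{ns}(e)=-B_{[0,j]}(e)$ for $j\ge0$ and $js\le e<(j+1)s$;\\
{\rm 2)} $|B_I(e)|\le 2h(\Phi_{ns})$ for all $I$ and $e$;\\
{\rm 3)} $h(\Phi_{ns})\ge h(\Psi_n)$ and $h(\Phi_{ns})\ge h(\Phi_n)h(\Psi_n)/2$;\\
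{\rm 4)} $h(\Psi_{ns})=h(\Phi_n)h(\Psi_n)$.
\end{Lem}
{\it Proof}. Parts 1 and 4 are read off from (\ref{prod}) and (\ref{step}). As $s>n$, every value of the periodic function $-B_{[0,j]}$ is a coefficient of $\Phi_{ns}$. This gives part 2 and, with $j=0$, the first half of part 3. For the second half let $I$ be a single point in part 2. \qed

\begin{Lem}\label{double}
Let $\Phi_{n_0}$ be non-flat and let $n_j=n_{j-1}s_j$, where $s_j>n_{j-1}$ is prime. Then $\Phi_{n_j}$ and $\Psi_{n_j}$ have height at least $2^{2^{j-3}}$ for $j\ge3$.
\end{Lem}
{\it Proof}. Put $b_j=h(\Phi_{n_j})h(\Psi_{n_j})/2$. By Lemma \ref{block} the polynomials $\Psi_{n_1}$, $\Phi_{n_2}$ and $\Psi_{n_2}$ are non-flat, so $b_2\ge2$. Both heights at $n_{j+1}$ are at least $b_j$, and hence $b_{j+1}\ge b_j^2$. \qed

\subsection{Small fractions and small sumsets}
The {\it size} of a non-zero fraction $a/b$ in lowest terms is $\max(|a|,|b|)$. For $c\in\F_p^*$ let $H_p(c)$ be the least size of a fraction congruent to $c$ modulo $p$. Thus $H_p(c)=H_p(1/c)<p$ and $H_p(cc')\le H_p(c)H_p(c')$.

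We shall compute in the ring $\mathbb Q[T]/(T^p-1)$, with exponents in $\F_p$, and write $G[V]$ for the coefficient of $T^V$ in $G$. For $c\ne0$, multiplication by $1-T^c$ is a bijection on the elements with coefficient sum zero.

\begin{Lem}\label{binom}
Let $c_1,c_2,c_3,\xi\in\F_p^*$ with $p$ odd. Suppose that $\prod_{i}(1-T^{c_i})=(1-T^\xi)Q$, where $Q$ has at most $K<p$ terms. Then $H_p(c_i/\xi)\le2K$ for some $i$.
\end{Lem}
{\it Proof}. We may take $\xi=1$. Each maximal run of consecutive exponents in $Q$ gives a block of at most $K+1$ consecutive coefficients of $(1-T)Q$ with sum zero. So every sum of an even number of the $c_i$ is within distance $K$ of a sum of an odd number of them, and conversely. Apply this to $0$ and to $c_1$. Either some $c_i$ is within $K$ of $0$, or both $c_1+c_2+c_3$ and $c_1-c_2-c_3$ are. In the latter case $2c_1$ is within $2K$ of $0$. \qed

Let $A,B\subseteq\F_p$ be non-empty. The Cauchy--Davenport theorem states that $|A+B|\ge\min(p,|A|+|B|-1)$. Vosper \cite{Vosper} proved that if $|A|,|B|\ge2$ and $|A+B|=|A|+|B|-1\le p-2$, then $A$ and $B$ are arithmetic progressions with the same difference. Hamidoune and R{\o}dseth \cite{HR} proved that if $|A|,|B|\ge3$ and $7\le|A+B|=|A|+|B|\le p-4$, then $A$ and $B$ arise from progressions with the same difference by removing one term from each.

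\begin{Lem}\label{sumset}
Let $p\ge13$ and let $F_1,F_2,F_3\subseteq\F_p$ satisfy
$$1\le|F_1|\le|F_2|\le|F_3|,\qquad |F_1|+|F_2|+|F_3|=p,\qquad 0\notin F_1+F_2+F_3.$$
If $|F_1|=1$, assume also that $F_2$ is a progression. Then for some $d\ne0$ each $F_k$ is a union of at most ten progressions of difference $d$.
\end{Lem}
{\it Proof}. The set $F_1+F_2$ is disjoint from $-F_3$, so $|F_1+F_2|\le|F_1|+|F_2|\le2p/3$. By Cauchy--Davenport, $-F_3$ is the complement of $F_1+F_2$ with at most one point removed. It therefore suffices to write each of $F_1,F_2$ as a union of at most three progressions of difference $d$. This is trivial if $|F_1|=1$ or $|F_2|\le3$. If $F_1=\{a,a+d\}$, it follows from $|F_2+\{0,d\}|\le|F_2|+2$. In the remaining case the theorem of Vosper or that of Hamidoune and R{\o}dseth applies. \qed

\section{Broadhurst's conjecture and a weak analogue}
In this section $p<q<r$ are odd primes. Kaplan \cite{K3} proved that $\Phi_{pqr}(x)$ is flat if $r\equiv\pm1\pmod{pq}$. Broadhurst proposed a classification of the flat $\Phi_{pqr}(x)$, see \cite{K4}, and Elder \cite{Elder} proved the flatness of one of its families. According to this conjecture flatness implies that $q$ or $r$ is $\pm1$ modulo $p$, that is, $\min(H_p(q),H_p(r))=1$. For further results see \cite{Sanna}.

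The following weaker statement suffices for us. Let $\delta(p,q)$ be the distance from $\bar q/p$ to the nearest integer, where $q\bar q\equiv1\pmod p$.

\begin{Thm}\label{tern}
Suppose that $\Phi_{pqr}(x)$ is flat. Put
$$H=\min(H_p(q),H_p(r)),\qquad \rho=\min(\delta(p,q),\delta(p,r),\delta(q,r)).$$
{\rm 1)} If $\delta(q,r)\le1/(4p)$, then $H\ll1$.\\
{\rm 2)} If $H_q(r)>p$, then $H\ll\rho^{-5}$.
\end{Thm}

We begin with a geometric form of a standard expression for $a_{pqr}(k)$, cf.\ Bachman \cite{B10}. Put
$$\Gamma=\tfrac1p\Z\times\tfrac1q\Z\times\tfrac1r\Z,\qquad \deg P=pqr(P_1+P_2+P_3),\qquad |P|=\max_k|P_k|.$$
The degree maps $\Gamma$ onto $\Z$, with kernel $\Lambda=\{v\in\Z^3:v_1+v_2+v_3=0\}$. We have
\begin{equation}\label{coord}
\deg P\equiv qr\cdot pP_1\pmod p,
\end{equation}
and similarly modulo $q$ and $r$. For a Laurent polynomial $g=\sum g_ex^e$ and $U\in\mathbb R^3$ put
$$N_g(U)=\sum_{P\in\Gamma,\ P\le U}g_{\deg P},$$
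the inequality being coordinatewise. For $U\in\Gamma$ this is the coefficient of $x^{\deg U}$ in $g/((1-x^{pq})(1-x^{pr})(1-x^{qr}))$. If $g$ equals
$$f=(1+x+\cdots+x^{p-1})(1-x^q)(1-x^r),$$
then this series is $\Phi_{pqr}(x)/(1-x^{pqr})$. Flatness therefore gives
\begin{equation}\label{disc}
|N_g(U)|\le1\qquad\text{for all }U\in\mathbb R^3\text{ and all }g=\pm x^ef.
\end{equation}

\subsection{The case where $\delta(q,r)$ is small}
{\it Proof of Theorem} \ref{tern}, {\it part} 1. We may assume that $p$ is large. Write $N=N_f$. Let $i,j\in[1,p-1]$ be the inverses of $q,r$ modulo $p$. There are points of degree $1$, $q$ and $r$ which, multiplied by $p$, are
$$\xi+(0,\gamma,\gamma'),\qquad (j,0,-j+1/r),\qquad (i,-i+1/q,0).$$
Here $\xi\in\Lambda$, $\xi_1\equiv ij\pmod p$, $|\gamma|=\delta(q,r)$ and $\gamma'=1/(qr)-\gamma\ne0$. So the points counted by $N$ are given by
\begin{equation}\label{round}
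pP=v+(0,\ l\gamma+b/q,\ l\gamma'+a/r),\quad v=l\xi+a(j,0,-j)+b(i,-i,0)+p\lambda,
\end{equation}
with $0\le l<p$, $a,b\in\{0,1\}$ and $\lambda\in\Lambda$. The weight of such a point is $(-1)^{a+b}$. The hypothesis forces $q\ge4p$, and so $|pP-v|<1/2$.

\medskip\noindent{\tt First case}. $p\mid\xi_2\xi_3$.\\
We treat $p\mid\xi_3$, the other possibility being symmetric. We may then take $\xi_3=0$. Every $v$ that occurs in (\ref{round}) does so once with $b=0$ and once with $b=1$, and with opposite weights. Take $pU=(y+\frac12,-y'+\frac12,z)$, with integers $y'\le y$ and $|z|<\frac12$. The points with $v_3<0$ cancel in $N(U)$, and those with $v_3>0$ are not counted. Those with $v_3=0$ have $a=0$ and $pP_3=l\gamma'$.

Let $L\in[1,p-1]$ satisfy $Li\equiv1\pmod p$. We can choose $z$ so that exactly $L$ consecutive values of $l$ are counted. Up to a shift of exponents, $N(U)$ is then the sum of the coefficients of $T^{y'},\dots,T^y$ in $(1-T)G$, where
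$$G=(1+T+\cdots+T^{i-1})(1+T^{\xi_1}+\cdots+T^{(L-1)\xi_1}).$$
By (\ref{disc}) any two coefficients of $G$ differ by at most one. Their sum is $1$ modulo $p$, so they are all equal except for one, which is larger by one. As $L\xi_1\equiv j$, we get
$$(1-T^i)(1-T^j)=T^e(1-T)(1-T^{\xi_1})$$
for some $e$. On the right a positive and a negative term have adjacent exponents. On the left such exponents differ by $\pm i$ or $\pm j$. Hence $H=1$.

\medskip\noindent{\tt Second case}. $p\nmid\xi_2\xi_3$.\\
Put $\omega=(0,-\xi_3,\xi_2)$ and let $\pi(v)=\omega\cdot v\in\F_p$. The kernel of $\pi$ on $\Lambda$ is $\Z\xi+p\Lambda$. So the total weight attached to $v\in\Lambda$ is $\nu[\pi(v)]$, where
$$\nu=(1-T^A)(1-T^B),\qquad A=i\xi_3,\quad B=-j\xi_2.$$
Note that $\omega_k-\omega_{k'}=\pm\xi_{k''}$ whenever $\{k,k',k''\}=\{1,2,3\}$. Let $G_k$ be the element with coefficient sum zero such that
\begin{equation}\label{Gk}
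G_k\prod_{m\ne k}(1-T^{\omega_m-\omega_k})=\nu.
\end{equation}
It is non-zero, and it differs from a product of two geometric sums by a multiple of $1+T+\cdots+T^{p-1}$. Hence its coefficients differ from one another by integers.

For $t\ge-1$ we have the classical identity
$$\sum_{\substack{e_1+e_2+e_3=t\\ e_k\ge0}}X_1^{e_1}X_2^{e_2}X_3^{e_3}=\sum_{k=1}^3\frac{X_k^t}{\prod_{m\ne k}(1-X_m/X_k)}.$$
Let $u\in\Z^3$ have coordinate sum $t\ge-1$ and let $pU=u+(\frac12,\frac12,\frac12)$. Substituting $X_k=T^{\omega_k}$ and multiplying by $\nu$, we obtain
\begin{equation}\label{three}
N(U)=G_1[V_1]+G_2[V_2]+G_3[V_3],\qquad V_k=\pi(u)-t\omega_k.
\end{equation}
As $u$ varies, $(V_1,V_2,V_3)$ runs through all solutions of $\sum\xi_kV_k=0$ in $\F_p$.

Fix one $V_k$ and let $t=-1,0,\dots,p-2$. Each of the other two $V_m$ runs through $\F_p$. So $G_k[V_k]$ is the mean of $p$ values of $N$, and the value with $t=-1$ is zero. Thus $|G_k[V_k]|<1$. It follows that $G_k[V]=1_{E_k}(V)-|E_k|/p$ for a non-empty proper subset $E_k$ of $\F_p$. Since $N$ is integral, $\sum|E_k|$ is $p$ or $2p$. In the latter event we replace each $E_k$ by its complement. In both events
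$$\sum_k|E_k|=p,\qquad \pm N(U)=\sum_k1_{E_k}(V_k)-1.$$
By (\ref{disc}) we have $0\notin\xi_1E_1+\xi_2E_2+\xi_3E_3$.

If some $E_k$ is a singleton, then (\ref{Gk}) gives $\nu=\pm T^e\prod_{m\ne k}(1-T^{\xi_m})$. In that case $(1-T^{\xi_k})G_m$ has two terms for $m\ne k$, and $E_m$ is a progression. So Lemma \ref{sumset} always applies to the sets $\xi_kE_k$, taken in order of cardinality. It yields $d\ne0$ such that each $(1-T^{d/\xi_k})G_k$ has at most $20$ terms. By (\ref{Gk}) and Lemma \ref{binom}, for all $m\ne k$ one of
$$A/\xi_m,\qquad B/\xi_m,\qquad d/(\xi_k\xi_m)$$
has $H_p\le80$. If for every $m$ one of the first two does, then two values of $m$ share the same numerator $A$ or $B$. Otherwise there is an $m$ for which the third does, for both $k\ne m$. Either way $H_p(\xi_k/\xi_{k'})\le80^2$ for some $k\ne k'$.

Consequently $l\xi\equiv v\pmod p$ for some $l\in\F_p^*$ and some $v\in\Lambda$ with $0<|v|\ll1$. Let $u$ be the coordinatewise maximum of $0$ and $v$. Both $0$ and $v$ have positive weight, so by (\ref{disc}) some $v'\in\Lambda$ with $v'\le u$ has negative weight. Then $|v'|\ll1$ and $\pi(v')\in\{A,B\}$. On multiplying by $l$ we find that $v_2v'_3-v_3v'_2$ is congruent to $iv_3$ or to $-jv_2$. Hence $H\ll1$. \qed

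\subsection{The case where no $\delta$ is small}
We turn to part 2 of Theorem \ref{tern}, and assume its hypotheses. Since $H<p$, we may also assume that $p\rho^5$ exceeds a large constant. The idea is that a function with only three values cannot make three independent jumps at one place. The jumps we use belong to the shifts by $pq$ and $pr$, studied by Bachman \cite{B10}, and by $1$, studied by Gallot and Moree \cite{GM}.

Put $\alpha=\delta(p,q)$, $\beta=\delta(p,r)$ and, from now on, $\gamma=\delta(q,r)$. There are points
$$X=(0,-\gamma,\gamma'),\qquad Y=(-\beta,0,\beta'),\qquad Z=(-\alpha,\alpha',0)$$
in $\Gamma$ of degree $\pm p$, $\pm q$ and $\pm r$ respectively. Here $\alpha'=\alpha\pm\frac1{pq}$, $\beta'=\beta\pm\frac1{pr}$ and $\gamma'=\gamma\pm\frac1{qr}$, so all six numbers lie in $[\rho/2,1/2)$.

For $\varepsilon=\pm1$ call $Q\in\Gamma$ an {\it $\varepsilon$-point} if $0<\varepsilon\deg Q<p$ and $|Q|\le\rho/10$. By (\ref{coord}) its coordinates are non-zero. They are not all of one sign, since $|Q_1|\ge1/p$.

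\begin{Lem}\label{cross}
There are no $\varepsilon$-points $Q,Q'$ with $Q'_3>\max(0,Q_3)$ for which one of the following holds:\\
{\rm 1)} $Q_1<0$, $Q'_1<0$ and $Q_2>\max(0,Q'_2)$;\\
{\rm 2)} $\deg X=\varepsilon p$, $Q_1>0>Q_2$, and exactly one of $Q'_1<0$, $Q'_2<Q_2$ is true.\\
The same holds with the last two coordinates interchanged and $X$ replaced by $-X$.
\end{Lem}
{\it Proof}. Consider the points $P+aY+bZ$ with $a,b\in\{0,1\}$ and $0\le\varepsilon\deg P\le p$. We give such a point the weight $(-1)^{a+b}$ and the {\it index} $\varepsilon\deg P$. Let $N(U)$ and $N'(U)$ be the total weight of the points $\le U$ with index in $[0,p-1]$ and in $[1,p]$ respectively. By (\ref{disc}) both functions take values in $\{-1,0,1\}$.

The hypothesis $H_q(r)>p$ implies that $r>p+q$. Comparing degrees modulo $q$, we see that weighted points with the same second coordinate have the same index and the same $b$. Comparing them modulo $r$, we see that those with the same third coordinate have the same index and the same $a$. Also $Q$ and $Q'$ have different indices, because $Q-Q'\notin\Lambda$.

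Take $U=(0,Q_2,Q'_3)$ in case 1 and $U=(0,Q_2+\alpha',Q'_3)$ in case 2. We claim that among the weighted points $P\le U$:
\begin{itemize}
\item[(i)] the only one with $P_1=0$ and index $0$ or $p$ is the origin;
\item[(ii)] exactly one has $P_2=U_2$, exactly one has $P_3=U_3$, and both of these have $P_1<0$.
\end{itemize}
The candidates in (i) are $0$ and one of $\pm X$, modulo $\Z(0,1,-1)$. Those with $P_3=U_3$ are $Q'$ and $Q'+Z$, modulo $\Z(1,-1,0)$. Those with $P_2=U_2$ are, modulo $\Z(1,0,-1)$, the points $Q$ and $Q+Y$ in case 1, and the points $Q+Z$ and $Q+Z+Y$ in case 2.

The coordinate sum of a weighted point is at most $3/(pq)$ in absolute value. So in case 1 every weighted $P\le U$ has $|P|<\rho/4$. This leaves just $0$, $Q$ and $Q'$, which are indeed $\le U$.

In case 2 the point $X+k(0,1,-1)$ has third coordinate at least $\gamma'>U_3$ if $k\le0$, and second coordinate at least $1-\gamma>U_2$ if $k\ge1$. The point $Q+Z+Y+k(1,0,-1)$ has third coordinate at least $Q_3+\beta'>U_3$ if $k\le0$, and first coordinate at least $Q_1+1-\alpha-\beta>0$ if $k\ge1$. The non-trivial translates of $0$, $Q+Z$, $Q'$ and $Q'+Z$ are clearly not $\le U$. Finally $0\le U$ and $Q+Z\le U$, while $Q'\le U$ iff $Q'_1<0$, and $Q'+Z\le U$ iff $Q'_2<Q_2$. This proves the claim.

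The two points in (ii) are distinct and have index in $[1,p-1]$. Let $\sigma,\sigma'=\pm1$ be their weights. On lowering $U_2$, $U_3$ or both slightly, we see that
$$N(U),\quad N(U)-\sigma,\quad N(U)-\sigma',\quad N(U)-\sigma-\sigma'$$
all lie in $\{-1,0,1\}$. This forces $N(U)=(\sigma+\sigma')/2$. The same reasoning applies to $N'$, and also at $U^-=U-(1/p,0,0)$. So $N-N'$ vanishes at both $U$ and $U^-$. But by (i) these two values differ by $1$, a contradiction.

The argument is unaffected by interchanging the last two coordinates, together with the roles of $Y$ and $Z$. \qed

\begin{Lem}\label{opp}
There are no $u,u'\in\Gamma$ having opposite signs in every coordinate such that $u$, $2u$, $u'$ and $u'-u$ are all $1$-points.
\end{Lem}
{\it Proof}. Consider the pairs $\pm(u,2u)$ and $\pm(u',u'-u)$. For either $\varepsilon$, and for the sign pattern of either $u$ or $-u$, one of them is a pair $(P,P')$ of $\varepsilon$-points such that $P$ and $P'-P$ have that pattern. One of the two patterns is $(+,-,+)$, $(+,+,-)$ or $(-,+,+)$. In the first case $(Q,Q')=(P,P')$ contradicts part 2 of Lemma \ref{cross}, and in the second it contradicts the interchanged version. In the third case we contradict part 2 by taking $Q$ of pattern $(+,-,-)$ and $Q'$ of pattern $(-,+,+)$. \qed

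\noindent{\it Proof of Theorem} \ref{tern}, {\it part} 2. Put $\eta=\rho/1000$ and $K=C\eta^{-3}$, with $C$ a large constant. A point of degree less than $p$ in absolute value has coordinate sum less than $1/(qr)$ in absolute value, which is negligible compared with $\eta$. So Dirichlet's approximation theorem, applied to the first two coordinates of a point of degree $1$, gives $v\in\Gamma$ with
$$|v|\le\eta,\qquad 1\le l:=\deg v\ll\eta^{-2}.$$

\noindent{\tt First case}. $|v|>K/p$.\\
Some positive multiple $u$ of $v$ has $\eta\le|u|\le2\eta$ and $\deg u\ll p\eta^2/C$. By Dirichlet's theorem again, there are a positive integer $t\ll\eta^{-2}$ and a point $\zeta\in tu+\Lambda$ with $|\zeta|\le\eta/10$. Here $t\ge3$, and $2t\deg u<p$ if $C$ is large enough. Put $u'=\zeta-u$. Then
$$u,\quad 2u,\quad u',\quad 2u',\quad u'-u,\quad 2u+u',\quad 2u'+u$$
are all $1$-points. Two coordinates of $u$ have opposite signs and absolute value at least $\eta/3$. In these two coordinates the signs of $u'$ are opposite to those of $u$. By Lemma \ref{opp}, $u$ and $u'$ have the same sign in the remaining coordinate. We can prescribe this sign by negating both points, at the cost of taking $\varepsilon=-1$.

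Suppose that the remaining coordinate is the first, and make it negative. Then $u$ and $u'$, in a suitable order, contradict part 1 of Lemma \ref{cross}. Suppose that it is the third, and make it positive. Write $\{u,u'\}=\{w,w'\}$ with $w_1<0<w_2$. Then $Q=2w$ and $Q'=2w+w'=w\pm\zeta$ contradict the same part. The second coordinate is dealt with symmetrically. So the first case does not occur.

\medskip\noindent{\tt Second case}. $|v|\le K/p$.\\
Put
$$g=(1-x^{17l})f=(1+x+\cdots+x^{17l-1})(1-x^p)(1-x^q)(1-x^r).$$
By (\ref{disc}) we have $|N_g|\le2$. So the sum of $g_{\deg P}$ over any box with sides parallel to the axes is at most $16$ in absolute value. The box with opposite corners $0$ and $16v$ receives $17$ positive contributions, from $0,v,\dots,16v$, and hence also a negative one. Its translate by a point of degree $q$ receives $17$ negative contributions, and hence also a positive one. Thus the first box contains points $P,P'$ of degrees $m+e$ and $m'+e'$, where $0\le m,m'<17l$ and
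$$e\in\{p,\ q,\ r,\ p+q+r\},\qquad e'\in\{p,\ -q,\ r,\ p-q+r\}.$$
If $e=p$, then $u=v$ and $u'=P-17v$ contradict Lemma \ref{opp}. Likewise $e'\ne p$. Therefore one of $e$, $e'$, $e+e'$ is congruent to $\pm q$, $r$ or $2r$ modulo $p$. By (\ref{coord}),
$$le/(qr)\equiv l\cdot pP_1-m\cdot pv_1\pmod p.$$
The right hand side is an integer of absolute value at most $33Kl$, and the same holds for $e'$. We conclude that $H\le66Kl\ll\rho^{-5}$. \qed

\section{Further non-flatness results}
Congruences to small fractions are what allows $\Phi_{pqr}(x)$ to be flat. In higher order they have the opposite effect. Elder \cite{Elder} showed that $\Phi_{pqrst}(x)$ is non-flat if each of $r,s,t$ is $\pm1$ modulo the product of the smaller primes. We need a version in which $\pm1$ is replaced by arbitrary small fractions.

\begin{Lem}\label{five}
Let $p,q,r,s,t$ be odd primes with $q>2p$, $r>pq$, $s>2pqr$ and $t>pqrs$. Suppose that $q$ modulo $p$, $s$ modulo $pqr$ and $t$ modulo $pqrs$ are congruent to fractions of size at most $W$, where $W$ is an integer. Then $h(\Phi_{pqrst})\ge p/(64W^5)$.
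\end{Lem}
{\it Proof}. We may assume that $p>64W^5$. Let $(n,s')$ be $(pqr,s)$ or $(pqrs,t)$, and let $a/b$, with $b>0$, be the fraction congruent to $s'$ modulo $n$. Let $|a|L\le p$ and $I=[i_0,i_0+bL)$. We claim that the coefficients of
\begin{equation}\label{piece}
\Psi_n(x)\sum_{0\le j<L}a_n(i_0+bj)x^{aj}
\end{equation}
occur as consecutive values of the function $B_I$ belonging to $(n,s')$.

Indeed, $B_I$ lists the coefficients of $\Psi_n(x)\sum_{i\in I}a_n(i)x^{is'}$ modulo $x^n-1$. Split the sum according to $i=i_0+c+bj$ with $0\le c<b$. The exponents in the part belonging to $c$ lie in the translate by $cs'$ of a fixed interval, of length at most $\deg\Psi_n+p\le4n/p+p$. We have $bs'=a+mn$ with $\gcd(m,b)=1$. So for $0<c<b$ the distance from $cs'$ to $n\Z$ is at least $n/W-W$, which exceeds that length. Thus the part with $c=0$ overlaps no other, and the claim follows.

First take $n=pqr$, $i_0=0$ and $L=\lfloor p/(2W^2)\rfloor$. Since $a_{pqr}(i)=1$ for $0\le i<p$, the expression (\ref{piece}) is a power of $x$ times $\Psi_{pqr}(x)\sum_{j<L}x^{|a|j}$. Now $\Psi_{pqr}\equiv-\Phi_{pq}\pmod{x^r}$, and $\Phi_{pq}(x)/(1-x)$ is the generating series of the semigroup $S=\{yp+zq:y,z\ge0\}$. So for $e<r$ the coefficients of degree at most $e$ add up to $-R(e)$, where
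$$R(e)=\#\{0\le j<L:\ e-|a|j\in S\}.$$
Put $J=\lfloor p/(4W)\rfloor$. An integer in $[Jq,Jq+2p)$ lies in $S$ iff it is congruent modulo $p$ to one of $0,q,\dots,Jq$. Let $a'/b'$ be the fraction congruent to $q$ modulo $p$. These residues lie in $b'\le W$ intervals, which together have at most $|a'|J+b'\le p/2$ elements. So they miss at least $p/(2W)$ consecutive residues, and $R(e)=0$ for some $e\in[Jq+p,Jq+2p)$. On the other hand the mean of $R$ on this range is $L(J+1)/p\ge p/(16W^3)$. By the claim, part 1 of Lemma \ref{block} and $s>2pqr$, some sum of fewer than $p$ consecutive coefficients of $\Phi_{pqrs}$ has absolute value at least $p/(16W^3)$.

Next take $n=pqrs$, with the corresponding $a/b$. Split the sum just found into at most $2W^2$ sums over progressions of difference $b$, each having at most $p/W$ terms. One of them has absolute value at least $p/(32W^5)$. Since $c_{pqrs}(i)=-1$ for $0\le i<p$, this sum is up to sign a coefficient of the corresponding expression (\ref{piece}). Now apply part 2 of Lemma \ref{block}. \qed

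The next lemma deals with the case where the fraction changes with the modulus. As in \cite{BPV,Vaughan}, we evaluate the polynomial near a well chosen root of unity. The three smallest primes serve to keep three factors of the numerator away from their zeros.

\begin{Lem}\label{six}
Let $\max(13,W)<\ell_1<\ell_2<\ell_3<p<q<r$, the last six numbers being primes, and put $m=\ell_1\ell_2\ell_3$. Let $u,v,w$ be fractions of size at most $W$ with
$$q\equiv u \pmod p,\qquad r\equiv v\pmod p,\qquad r\equiv w\pmod q.$$
Suppose that $q\not\equiv u$, $r\not\equiv v$ and $r\not\equiv w$ modulo each $\ell_i$. Then $h(\Phi_{mpqr})\gg p/(mW)^{25}$.
\end{Lem}
{\it Proof}. We may assume that $p/(mW)^{25}$ is large. Let $b\le W^6$ be the absolute value of the product of the numerators and denominators of $u,v,w$. Let $a=tb$, with $1\le t\le13$ to be chosen. Define integers
$$e_1=r\Big(\frac{a-b}{u}q+b\Big),\qquad e_{pq}=0,\qquad e_{pr}=bw,\qquad e_{qr}=av,$$
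$$e_p=br,\qquad e_q=ar,\qquad e_r=\frac{av-bw}{u}q+bw.$$
The assumed congruences give $e_d\equiv e_1\pmod{pqr/d}$ in all seven cases.

Modulo $\ell_i$ put $\kappa=q/u$, so that $\kappa\ne0,1$. As linear forms in $(a,b)$, the $e_d$ in the first row have the coefficient vectors
$$(r\kappa,\,r(1-\kappa)),\quad(0,0),\quad(0,w),\quad(v,0),$$
and those in the second row have
$$(0,r),\quad(r,0),\quad(v\kappa,\,w(1-\kappa)).$$
Each of the last three differs from each of the first four. We can therefore choose $t$ so that, for all $d\in\{1,pq,pr,qr\}$,
$$\ell_1\nmid e_p-e_d,\qquad \ell_2\nmid e_q-e_d,\qquad \ell_3\nmid e_r-e_d,$$
since each of these twelve conditions excludes at most one $t$.

Put $n=mpqr$. Let $e$ be congruent to $e_1,e_p,e_q,e_r$ modulo $pqr,\ell_1,\ell_2,\ell_3$ respectively, and put $z=\exp((2\pi ie-1)/n)$. For a proper divisor $d$ of $pqr$, the number $\zeta_d=\exp(2\pi i(e-e_d)d/n)$ is an $m$th root of unity. It is primitive for $d=1,pq,pr,qr$ and not primitive for $d=p,q,r$. Moreover
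$$|z^d-\zeta_d|\ll(|e_d|+1)d/n.$$
This is $\ll W^8/p$ in all cases, $\ll W^8/q$ for $d=pr$, and $\ll1/r$ for $d=pq$. By (\ref{step}),
$$\Phi_n(z)=\frac{\Phi_m(z^p)\Phi_m(z^q)\Phi_m(z^r)\Phi_m(z^{pqr})}{\Phi_m(z)\Phi_m(z^{pq})\Phi_m(z^{pr})\Phi_m(z^{qr})}.$$
The heights of $\Phi_m$ and $\Psi_m$ are less than $\ell_1$, by Bang \cite{Bang} and Moree \cite{Moree} respectively. Hence $|\Phi_m'|\le m^3$ on the closed unit disc, and the denominator is $\ll m^{12}W^{24}/(p^2qr)$. The four arguments in the numerator are at distance $\gg1/m$ from every primitive $m$th root of unity $\zeta$; for the last one note that $|z^{pqr}|=\exp(-1/m)$. The partial fraction expansion
$$\frac1{\Phi_m(x)}=\sum_\zeta\frac{\zeta\,\Psi_m(\zeta)}{m(x-\zeta)}$$
now shows that the numerator is $\gg m^{-12}$. It remains to use $|\Phi_n(z)|\le nh(\Phi_n)$. \qed

We can now remove all congruence conditions.

\begin{Thm}\label{seed}
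There is an absolute constant $k_1$ with the following property. Among any $k_1$ odd primes $p_1,\dots,p_{k_1}$ with $p_{j+1}>p_j^2$ there are three, five or six whose product $d$ has $h(\Phi_d)>1$.
\end{Thm}
{\it Proof}. We shall pass to subsequences a bounded number of times, and each time as many primes as we wish remain if $k_1$ is large enough. To begin with, we may assume that $p_1$ exceeds a large constant and that $p_{j+1}>p_j^{200}$. We may also assume that $\Phi_{pqr}$ is flat for all triples $p<q<r$ in the sequence.

By part 1 of Theorem \ref{tern}, every triple satisfies one of
$$H_p(q)\le C,\qquad H_p(r)\le C,\qquad H_q(r)\le p,\qquad \delta(q,r)>1/(4p),$$
where $C$ is absolute. Colour it by the first one that holds. By Ramsey's theorem we may assume that all triples have the same colour. Let $p_0$ be the least prime that remains, put $W=p_0^6$, and discard $p_0$.

If the colour is the fourth, then part 2 of Theorem \ref{tern} applies to every remaining triple, with $\rho>1/(4p_0)$. It gives $H_p(q)\le W$ or $H_p(r)\le W$, and by Ramsey's theorem we may assume that the same alternative always holds. Whatever the colour, we now keep every second prime and discard the last one. Then
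$$H_p(q)\le W\quad\text{for all remaining pairs }p<q.$$

Let $w(p,q)$ be a fraction of size at most $W$ congruent to $q$ modulo $p$. All remaining primes exceed $W^{30}$, so distinct fractions of size at most $W$ are incongruent modulo each of them. Colour $p<q<r$ according to whether or not $w(p,r)=w(q,r)$, and choose six primes all of whose triples have the same colour. If equality always holds, then the first five satisfy the hypotheses of Lemma \ref{five}, with $p>64W^5$. If it never holds, then the six satisfy those of Lemma \ref{six}, with $p>(mW)^{100}$. In both cases the height exceeds $1$. \qed

\section{Sizable coefficients}
Schur's proof that the $a_n(k)$ are unbounded, reported by E. Lehmer \cite{Emma}, uses primes that lie close together. Lehmer herself, Vaughan \cite{Vaughan}, and Bateman, Pomerance and Vaughan \cite{BPV} obtained large heights from primes in prescribed residue classes. Maier \cite{Maier} showed that $h(\Phi_n)$ is large for almost all $n$. Konyagin, Maier and Wirsing \cite{KMW} showed that it is large whenever $n$ has at least $C\log\log n$ prime factors, with $C>2/\log2$. None of these results applies to an arbitrary thin set of primes.

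Theorem \ref{seed} and Lemma \ref{double} take care of primes that are far apart. For primes that are close together we use the values of $\Phi_n(x)$ on $(0,1)$, as Erd\H os \cite{Erdos} did, together with a Mellin transform, cf.\ \cite{Vaughan}.

\begin{Lem}\label{mellin}
Let $d>1$ be squarefree and let $h$ be the height of $\Phi_d$ or of $\Psi_d$. If $s=\sigma+i\tau$ with $0<\sigma\le1$ and $|s|\le10$, then
$$\prod_{p|d}|1-p^{-s}|\ll\frac{|s|^2}{\sigma^2}\big(1+\sigma\log^2(3h)\big).$$
\end{Lem}
{\it Proof}. Let $F$ be $\Phi_d$ or $1/\Phi_d$ respectively, and put $u(t)=\log F(e^{-t})$ for $t>0$. By (\ref{prod}),
$$\Big|\int_0^\infty u(t)t^{s-1}dt\Big|=|\Gamma(s)\zeta(s+1)|\prod_{p|d}|1-p^{-s}|,$$
where $\Gamma$ and $\zeta$ now denote the gamma and zeta functions. For $s=\sigma$ the right hand side is $\ll\sigma^{-2}$. The Taylor coefficients of $F$ are bounded by $h$, so $u(t)\le v(t):=\log(1+h/(e^t-1))$. Hence $|u|\le2v-u$. Splitting the integral of $v$ at $t=1$, we find that
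$$\int_0^\infty|u(t)|t^{\sigma-1}dt\ll\sigma^{-2}+\sigma^{-1}\log^2(3h).$$
Finally $|\Gamma(s)\zeta(s+1)|\gg|s|^{-2}$ in the given range, because $\zeta$ has no zeros of real part at least $1$. \qed

\begin{Thm}\label{main}
There are absolute constants $c>0$ and $k_0$ such that every $n$ with $k\ge k_0$ distinct odd prime factors has odd squarefree divisors $d$ and $d'$ with
$$h(\Phi_d)\ge\exp(e^{ck}),\qquad h(\Psi_{d'})\ge\exp(e^{ck}).$$
\end{Thm}
{\it Proof}. Let $M$ be the maximum of $\log(3h(\Phi_d))$, or that of $\log(3h(\Psi_d))$, over the odd squarefree $d\mid n$. We must show that $M$ is exponentially large in $k$. For $j\ge0$ let the $j$th {\it group} consist of the odd primes $p\mid n$ with $2^j\le\log p<2^{j+1}$.

Suppose that the $j$th group has $K$ elements, and take $s=(1+2\pi i/3)2^{-j}$. For $p$ in the group the real part of $p^{-s}$ is at most $-e^{-2}/2$. So Lemma \ref{mellin} gives
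$$(1+e^{-2}/2)^K\ll1+2^{-j}M^2.$$
Hence there is an absolute $K_0$ such that $M^2\ge2^j$ whenever $K\ge K_0$. Call such a group {\it crowded}. We may assume that every crowded group has $j<k/100$.

\medskip\noindent{\tt First case}. At least $k/2$ of the primes lie in crowded groups.\\
These primes satisfy $1<\log p\le L:=2^{k/100+1}$. For each of them $\cos(\tau\log p)\le0$ on at least a third of the interval $0\le\tau\le2\pi$. So there is a $\tau$ for which this inequality holds for at least $k/6$ of them. With $\sigma=1/(10L)$, each of the latter satisfies $|1-p^{-s}|^2\ge1+e^{-1/5}>2^{2/3}$. Lemma \ref{mellin}, applied to their product, gives $2^{k/18}\ll L^2M^2\ll2^{k/50}M^2$, as required.

\medskip\noindent{\tt Second case}. Fewer than $k/2$ of the primes lie in crowded groups.\\
Then at least $k/(2K_0)$ groups are non-empty. Pick one prime from every second non-empty group. This gives at least $k/(4K_0)$ primes. Each exceeds the square of its predecessor, and hence the product of all its predecessors. Theorem \ref{seed} yields a non-flat $\Phi_{n_0}$ built from the first $k_1$ of them. Adjoin the others one by one and apply Lemma \ref{double}. We obtain $M\gg2^{k/(4K_0)-k_1}$. \qed

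\noindent{\tt Remark}. Only the constants in Theorem \ref{main} can be improved. Let $n$ be the product of the first $k$ odd primes and let $1<d\mid n$. By (\ref{prod}), both $\Phi_d$ and $1/\Phi_d$ are majorized by $(1-x)^{-2^k}$. So all heights in (\ref{goal}) are at most $n^{2^k}=\exp(e^{(\log2+o(1))k})$.

\begin{cor}
Let $\mathcal P$ be any infinite set of primes. As $n$ runs over the products of distinct primes in $\mathcal P$, both the $a_n(k)$ and the $c_n(k)$ are unbounded.
\end{cor}

Kaplan \cite{K4} conjectured that if $\Phi_n(x)$ is non-flat, then so is $\Phi_{np}(x)$ for every prime $p$. Starting from the divisor $d$ in Theorem \ref{main} and adjoining the remaining prime factors of $n$, we arrive at the following consequence.

\begin{cor}\label{kap}
If every irreducible factor of $x^n-1$ is flat, then $n$ has fewer than $k_0$ distinct odd prime factors. If Kaplan's conjecture is true, then every flat cyclotomic polynomial has order less than $k_0$.
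\end{cor}

\end{document}
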